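\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\Opunc}{\Omega_{\textnormal{punc}}}
\newcommand{\Rpunc}{R_{\textnormal{punc}}}
\newcommand{\Apunc}{A_{\textnormal{punc}}}
\DeclareMathOperator{\mdim}{mdim}
\DeclareMathOperator{\ocap}{ocap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\pk}{pk}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
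\newtheorem{thm1}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Tiling $C^*$-algebras without finite local complexity]{Classification of tiling $C^*$-algebras without finite local complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Finite local complexity is not needed for the classification of tiling $C^*$-algebras. We show that an aperiodic and repetitive tiling of $\R^d$ has a $\ZZ$-stable, classifiable $C^*$-algebra whenever its tiles are translates of finitely many prototiles, or are congruent to finitely many polyhedra. The hull may be infinite dimensional, and the algebra may be twisted by a magnetic field. The proof has two parts: such hulls have mean dimension zero, and every free minimal $\R^d$-action of mean dimension zero has a $\ZZ$-stable crossed product. Using recent work of Elliott--Niu and Gardella, we also show that mean dimension is the only obstruction for tiling algebras, and that it occurs for a tiling by congruent copies of two curved tiles.
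\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Unital, simple, separable, nuclear $C^*$-algebras which satisfy the UCT and absorb the Jiang--Su algebra $\ZZ$ are determined by their Elliott invariant, and have nuclear dimension at most one \cite{GLN,EGLN,TWW,CETWW}. We call such algebras \emph{classifiable}. Ito, Whittaker and Zacharias \cite{IWZ} proved that Kellendonk's algebra \cite{Kel} of an aperiodic and repetitive tiling of $\R^d$ is classifiable, provided that the tiling has finite local complexity (FLC). This hypothesis fails as soon as tiles can slide along a fault line or occur in infinitely many orientations, and both phenomena are common \cite{Ken,FS}. Our main result removes it.

\begin{thm1}[c.f. Corollary~\ref{cor:main}]\label{A}
Let $T$ be an aperiodic and repetitive tiling of $\R^d$. Suppose that either
\begin{enumerate}[label=(\alph*)]
\item the tiles of $T$ are translates of finitely many prototiles; or
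\item the tiles of $T$ are congruent to finitely many polyhedral prototiles.
\end{enumerate}
Then Kellendonk's $C^*$-algebra of $T$ is $\ZZ$-stable and classifiable, and so is its twist by any continuous $2$-cocycle.
\end{thm1}

Condition (a) is part of the definition of a tiling in \cite{IWZ}, so nothing is assumed in place of FLC. As is usual without FLC, the hull carries the topology in which tiles may move independently, and repetitivity means that the hull is minimal. This is implied by repetitivity in the sense of \cite{IWZ}. The twisted algebras are the observable algebras of aperiodic solids in a magnetic field \cite{BHZ}.

The property that does the work of FLC is the vanishing of Gromov's mean dimension \cite{Gro,LW}. We prove that it follows from either (a) or (b), and then apply the first part of the following theorem.

\begin{thm1}[c.f. Theorems~\ref{thm:Z} and \ref{thm:converse}]\label{B}
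Let $\R^d$ act freely and minimally on a compact metrisable space $\Omega$.
\begin{enumerate}[label=(\roman*)]
\item If the action has mean dimension zero, then $C(\Omega)\rtimes\R^d$ is $\ZZ$-stable.
\item The converse holds if the action has a compact transversal. In particular, the $C^*$-algebra of an aperiodic and repetitive tiling is classifiable if and only if its hull has mean dimension zero.
\end{enumerate}
\end{thm1}

The word ``polyhedral'' cannot be dropped from (b). Example~\ref{ex:discs} is an aperiodic and repetitive tiling of the plane, by congruent copies of two topological discs, whose algebra is not $\ZZ$-stable. This example and Theorem~\ref{B}(ii) use results from the recent preprints \cite{EN26,Gar}, which are stated in Section~\ref{sec:converse}. Theorems~\ref{A} and \ref{B}(i) do not depend on them.

We now describe the closest earlier results, which follow three lines. The first concerns groupoids with totally disconnected unit space. The argument of \cite{IWZ} is based on almost finiteness and Kerr's work \cite{Kerr}. It has since been subsumed by the theory of Ma and Wu \cite{MW}, and comparison is now known for minimal amenable ample groupoids \cite{ET,LMW}, as well as for actions of amenable groups \cite{GL}. Without FLC, the tiling groupoid need not be ample. For minimal principal amenable \'etale groupoids with an invariant probability measure, Lu \cite{Lu} shows that the almost elementariness of \cite{MW} amounts to small boundaries together with comparison. These two properties then have to be established in each case.

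The second line concerns finite dimensional spaces. Extending the case of $\R$-actions \cite{HSWW}, Enstad, Favre and Raum \cite{EFR} bounded the nuclear dimension of the crossed product by a free action of a connected Lie group of polynomial growth in terms of the dimension of the space. For tilings of $\R^d$, theirs is the most general classification result of which we are aware. It covers every finite dimensional hull, such as that of the pinwheel tiling. However, two labelled unit squares already suffice to build an infinite dimensional hull (Example~\ref{ex:rows}).

The third line concerns $\Z^d$-actions on arbitrary compact spaces. For free minimal actions, $\ZZ$-stability can fail \cite{GK}, but it holds in mean dimension zero by theorems of Elliott--Niu \cite{EN17} for $d=1$ and Niu \cite{Niu2} in general. The converse was obtained this year, in \cite{OAI1} for $d=1$ and in \cite{EN26} for all $d$. Theorem~\ref{B} extends these results from suspension flows to $\R^d$-actions which need not be suspensions. The reduction of tiling spaces to $\Z^d$-actions by Sadun and Williams \cite{SW} requires FLC, so it is not available here.

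Our towers come from the weighted Voronoi cells of Gutman, Lindenstrauss and Tsukamoto \cite{GLT}, which Niu \cite{Niu1} used to compare open sets for $\Z^d$-actions. The additional difficulty for flows is that the points of a transversal move relative to one another, so they cannot be labelled continuously over the base of a tower. We prove small boundaries and comparison by arguments which need no such labelling. The final passage to $\ZZ$-stability follows the strategy of \cite{CJKMSTD,Kerr,IWZ}.

Sections~\ref{sec:flows} and \ref{sec:towers} contain the dynamical machinery, and Section~\ref{sec:algebras} translates it to twisted groupoid algebras. Tilings are introduced in Section~\ref{sec:tilings}, and the mean dimension of their hulls is computed in Section~\ref{sec:mdim}. We prove $\ZZ$-stability in Section~\ref{sec:Z}, and the converse in Section~\ref{sec:converse}.

\section{Transversals and mean dimension for flows}\label{sec:flows}

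We write $B_R$ for the open Euclidean ball of radius $R$ about $0\in\R^d$, and put $Q_\ell=[0,\ell]^d$. A \emph{flow} is a continuous action $(\omega,v)\mapsto\omega+v$ of $\R^d$ on a nonempty compact metric space $(\Omega,\dist)$.

\begin{definition}
A \emph{transversal} of a free flow is a nonempty locally compact set $X\subset\Omega$ such that, for some $0<\rho\leq1$, the map
\[q:X\times\R^d\to\Omega,\qquad q(z,v)=z+v,\]
restricts to a homeomorphism of $X\times B_\rho$ onto an open set.
\end{definition}

In this situation $q$ is a local homeomorphism, and each of the sets
\[\Lambda(\omega)=\{v\in\R^d\mid\omega+v\in X\}\]
is \emph{$2\rho$-separated}: distinct elements are at distance at least $2\rho$. Let $\pk(R)$ be the largest cardinality of a $2\rho$-separated subset of $\overline{B_R}$. Interiors, boundaries and neighbourhoods of subsets of $X$ are always taken in $X$. If the flow is minimal and $U\subset X$ is nonempty and open, then $U+B_L=\Omega$ for some $L$, by compactness.

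The next lemma is known (see \cite{EFR}), and is not needed for tilings.

\begin{lemma}\label{lem:transversal}
Every free flow has a transversal.
\end{lemma}
\begin{proof}
Fix $\omega_0\in\Omega$. By freeness and Tietze's theorem, there is a continuous $f:\Omega\to\R^d$ with $f(\omega_0+v)=v$ for $|v|\leq2$. Convolve $f$ along the orbits with a smooth even probability density supported in $B_1$. The result $F$ satisfies $F(\omega_0+v)=v$ for $|v|\leq1$, and has a continuous derivative $DF$ along orbits. Choose an open $U\ni\omega_0$ and $0<\rho\leq 1$ with $\|DF-I\|\leq1/2$ on $U+B_{2\rho}$, and put $X=U\cap F^{-1}(0)$. The mean value inequality shows that $q$ is injective on $X\times B_\rho$. If $\omega$ is close to a point of $X$, the contraction $v\mapsto v-F(\omega+v)$ has a fixed point with $|v|\leq2|F(\omega)|$, and then $\omega+v\in X$. Hence $q$ is open.
\end{proof}

For any $Y\subset X$, put $N_Y(\ell)=\max_{\omega\in\Omega}\#\{v\in Q_\ell\mid\omega+v\in Y\}$. Since $N_Y(L)\leq\lceil L/\ell\rceil^dN_Y(\ell)$, we may define the \emph{orbit capacity}
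\[\ocap(Y)=\lim_{\ell\to\infty}\frac{N_Y(\ell)}{\ell^d}=\inf_{\ell>0}\frac{N_Y(\ell)}{\ell^d}.\]
It is monotone and finitely subadditive.

\begin{lemma}\label{lem:ocap}
Let $X$ be a transversal of a free flow.
\begin{enumerate}[label=(\roman*)]
\item If $Y\subset X$ and $R>0$, then $\ocap(X\cap(Y+\overline{B_R}))\leq\pk(R)\ocap(Y)$.
\item A compact set $C\subset X$ with $\ocap(C)<\delta$ has a compact neighbourhood $C'$ with $\ocap(C')<\delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), the set $Y'=X\cap(Y+\overline{B_R})$ satisfies $N_{Y'}(\ell)\leq\pk(R)N_Y(\ell+2R)$.

For (ii), choose $\ell$ with $N_C(\ell)<\delta\ell^d$, and compact neighbourhoods $C_j$ decreasing to $C$. Suppose that $N_{C_j}(\ell)>N_C(\ell)$ for all $j$. Then there are points $\omega_j$, each of which is moved into $C_j$ by $N_C(\ell)+1$ vectors of $Q_\ell$. These vectors are $2\rho$-separated, so a subsequential limit contradicts the definition of $N_C(\ell)$. Thus $N_{C_j}(\ell)<\delta\ell^d$ for some $j$.
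\end{proof}

\begin{definition}[\cite{Gro,LW}]
Put $\dist_\ell(\omega,\omega')=\max_{v\in Q_\ell}\dist(\omega+v,\omega'+v)$. Let $D(\eta,\ell)$ be the least $D$ such that $\Omega$ has a finite open cover by sets of $\dist_\ell$-diameter less than $\eta$, in which no point belongs to more than $D+1$ sets. The \emph{mean dimension} of the flow is
\[\mdim(\Omega,\R^d)=\sup_{\eta>0}\,\limsup_{\ell\to\infty}\frac{D(\eta,\ell)}{\ell^d}.\]
\end{definition}

Replacing $Q_\ell$ by $Q_\ell\cap\lambda\Z^d$ gives, up to the factor $\lambda^d$, the usual mean dimension of the action of the lattice $\lambda\Z^d$. Translations by the vectors of $Q_\lambda$ are uniformly equicontinuous, and therefore
\begin{equation}\label{eq:lattice}
\mdim(\Omega,\R^d)=0\iff\mdim(\Omega,\lambda\Z^d)=0.
\end{equation}

Finally, a transversal carries the groupoid
\[G_X=\{(x+v,x)\mid x\in X,\ v\in\Lambda(x)\},\qquad r(y,x)=y,\quad s(y,x)=x,\]
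which is topologised by the coordinates $(x,v)\in X\times\R^d$. It is principal, second countable, locally compact and Hausdorff, and it is \'etale because $q$ is a local homeomorphism. If $X$ meets every orbit, then $X\times\R^d$ is an equivalence between $G_X$ and the transformation groupoid of the flow. In that case $G_X$ is amenable, and $C^*(G_X)$ is stably isomorphic to $C(\Omega)\rtimes\R^d$ \cite{MRW}. We recall that $\ZZ$-stability of separable $C^*$-algebras is invariant under stable isomorphism \cite{TW}.

\section{Voronoi tower machinery for flows}\label{sec:towers}

Throughout this section, $X$ is a transversal of a free minimal flow $\Omega$. Our first lemma divides each orbit into Voronoi cells, and shows that shrinking the cells towards their centres opens wide gaps between them. This device comes from \cite{GLT}.

\begin{lemma}[c.f. \cite{GLT}]\label{lem:voronoi}
Let $0<t<1$ and $R>0$. There are a compact set $E\subset X\times\R^d$ and an open set $E^\sharp\subset X\times\R^d$ such that
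\begin{enumerate}[label=(\roman*)]
\item $q(E)=\Omega$;
\item $q$ is injective on $E^\sharp$; and
\item $(z,tw+u)\in E^\sharp$ whenever $(z,w)\in E$ and $|u|\leq R$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $M=2R/(1-t)$ and fix $x_0\in X$. By freeness, $x_0$ has a compact neighbourhood $Z$ which is disjoint from $Z+v$ for $2\rho\leq|v|\leq M$, and hence for $0<|v|\leq M$. Choose a continuous $\mu:X\to[0,1]$ which is supported in $Z$ and equals $1$ on an open set $U\ni x_0$. Choose $L$ with $U+B_L=\Omega$, and define
\[\cost(z,w)=|w|^2+L^2(1-\mu(z)),\qquad (z,w)\in X\times\R^d.\]
Let $E$ be the set of points which minimise the cost within their fibre of $q$. In each fibre, the points of cost less than $L^2$ form a nonempty finite set. So (i) holds, and $E\subset Z\times\overline{B_L}$. Since $q$ is continuous and open, and the cost is continuous, the complement of $E$ is open. Thus $E$ is compact.

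Suppose that $z+tw+u=z'+tw'+u'$, where $(z,w),(z',w')\in E$ and $|u|,|u'|\leq R$. Put $c=t(w-w')+u-u'$, so that $z'=z+c$. By the definition of $E$,
\[\cost(z,w)\leq\cost(z',w-c)\quad\text{and}\quad\cost(z',w')\leq\cost(z,w'+c).\]
When we add these inequalities the terms involving $\mu$ cancel, leaving $c\cdot(w-w')\leq|c|^2$. Therefore
\[|c|^2=t\,c\cdot(w-w')+c\cdot(u-u')\leq t|c|^2+2R|c|.\]
This gives $|c|\leq M$, and so $c=0$ by the choice of $Z$. Hence $q$ is injective on the compact set of all points $(z,tw+u)$ as in (iii). Being locally injective, it is injective on an open neighbourhood $E^\sharp$ of this set.
\end{proof}

Taking $t$ close to $1$ produces a Rokhlin lemma.

\begin{prop}\label{prop:rokhlin}
Let $\epsilon>0$. For all sufficiently large $\ell$, there are finitely many compact sets $S_i\subset X$ and vectors $k_i\in\R^d$ such that
\begin{enumerate}[label=(\roman*)]
\item the map $(i,z,u)\mapsto z+k_i+u$ is injective on $\bigsqcup_iS_i\times Q_\ell$; and
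\item the remainder $X\setminus\bigcup_i(\Int S_i+k_i+[1,\ell-1]^d)$ has orbit capacity less than $\epsilon$.
\end{enumerate}
\end{prop}
\begin{proof}
Fix $0<t<1$ with $1-t^d<\epsilon\vol(B_\rho)$. Let $\ell>4$ be so large that the number $\tau=t^d(\ell-4)^d/(\ell+1)^d$ satisfies $1-\tau<\epsilon\vol(B_\rho)$. Apply Lemma~\ref{lem:voronoi} with $R=(\ell+1)\sqrt d$. For $k\in(\ell+1)\Z^d$, put
\[S'_k=\{z\in X\mid (z,w)\in E\text{ for some }w\text{ with }tw\in k+Q_{\ell+1}\}.\]
These sets are compact, and we discard all but the finitely many nonempty ones. Since $S_k'\times(k+Q_{\ell+1})\subset E^\sharp$, there is a compact neighbourhood $S_k$ of $S'_k$ with $S_k\times(k+Q_{\ell+1})\subset E^\sharp$. The cubes $k+Q_\ell$ are pairwise disjoint, so the pairs $(S_k,k)$ satisfy (i).

Fix $\omega\in\Omega$, and put $E_c=\{w\mid(\omega+c,w)\in E\}$ for $c\in\Lambda(\omega)$. These compact sets lie in a ball which is independent of $\omega$ and $c$, so the error terms below are uniform in $\omega$. By Lemma~\ref{lem:voronoi}, the sets $c+E_c$ cover $\R^d$, while the sets $c+tE_c$ are pairwise disjoint. The latter therefore occupy volume at least $t^dn^d-o(n^d)$ in $Q_n$ as $n\to\infty$. They are covered by the cubes $c+k+Q_{\ell+1}$ with $\omega+c\in S'_k$, and these cubes have disjoint interiors because $q$ is injective on $E^\sharp$. Thus the subcubes $c+k+[2,\ell-2]^d$ occupy volume at least $\tau n^d-o(n^d)$ in $Q_n$.

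If $\omega+v$ belongs to the remainder, then $v+B_\rho$ misses all of these subcubes, since $\rho\leq1$. Such balls are pairwise disjoint, so the remainder has orbit capacity at most $(1-\tau)/\vol(B_\rho)<\epsilon$.
\end{proof}

We call the sets $z+k_i+Q_\ell$, for $z\in S_i$, the \emph{Rokhlin cubes}. They are pairwise disjoint. Hence, if $Y\subset X$ is contained in their union, then
\begin{equation}\label{eq:count}
\ocap(Y)\leq\ell^{-d}\max_{i,\;z\in S_i}\#\big(Y\cap(z+k_i+Q_\ell)\big).
\end{equation}

The following result is the only step towards $\ZZ$-stability in which mean dimension is used. The general position method is due to Lindenstrauss \cite{Lin}. For $d=1$, the conclusion is a version of Burguet's small flow boundary property \cite{Bur}; see also \cite{DGL}.

\begin{prop}[c.f. {\cite[Theorem~6.2]{Lin}} and \cite{GLT}]\label{prop:sbp}
Suppose that $\mdim(\Omega,\R^d)=0$. Let $K\subset U\subset X$, with $K$ compact and $U$ open, and let $\epsilon>0$. There is an open set $V\supset K$ whose closure is a compact subset of $U$, and such that $\ocap(\partial V)<\epsilon$.
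\end{prop}
\begin{proof}
Choose a continuous $f:X\to[0,1]$ which equals $1$ on $K$ and has compact support $Y\subset U$. Let $p:X+B_\rho\to X$ be the continuous map given by $p(x+v)=x$. There is $\eta>0$ such that
\begin{equation}\label{eq:eta}
x\in Y,\ \dist(x,\omega)<\eta\implies\omega\in X+B_\rho\ \text{ and }\ |f(p(\omega))-f(x)|<\tfrac18.
\end{equation}
Choose $\ell$ so large that $D=D(\eta,\ell)<\epsilon\ell^d/2$ and Proposition~\ref{prop:rokhlin} applies with $\epsilon/2$. Put $\Sigma=\bigcup_i(S_i+k_i)$, so that the action embeds $\Sigma\times Q_\ell$ in $\Omega$. Take a cover $\{W_\alpha\}$ witnessing $D(\eta,\ell)$, a subordinate partition of unity $\{\psi_\alpha\}$, and points $\omega_\alpha\in W_\alpha$. For all $\alpha$ and $v\in\Lambda(\omega_\alpha)$, choose real numbers $\lambda_{\alpha,v}$ which are jointly algebraically independent over $\mathbb Q$ and satisfy
\[|\tfrac12+\lambda_{\alpha,v}-f(\omega_\alpha+v)|<\tfrac18.\]

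Suppose that $\omega\in\Sigma$, $u\in Q_\ell$ and $\omega+u\in Y$. If $\omega\in W_\alpha$, then $\dist(\omega+u,\omega_\alpha+u)<\eta$. By \eqref{eq:eta}, there is a unique $v_\alpha(u)\in\Lambda(\omega_\alpha)$ with $|v_\alpha(u)-u|<\rho$, and it is locally constant in $u$. Therefore
\[g(\omega+u)=\frac12+\sum_{\alpha:\,\omega\in W_\alpha}\psi_\alpha(\omega)\lambda_{\alpha,v_\alpha(u)}\]
defines a continuous function on the compact set $Y\cap(\Sigma+Q_\ell)$. As $p(\omega_\alpha+u)=\omega_\alpha+v_\alpha(u)$, we have $|g-f|\leq1/4$. Extend $g$ continuously to $Y$, keeping this bound.

We claim that $g$ takes the value $1/2$ at most $D$ times in each Rokhlin cube $\omega+Q_\ell$. Let $\alpha_1,\dots,\alpha_m$ be the indices with $\psi_\alpha(\omega)>0$, so that $m\leq D+1$. Suppose that $g(\omega+u_j)=1/2$ for distinct $u_1,\dots,u_m$. Then the square matrix $(\lambda_{\alpha_i,v_{\alpha_i}(u_j)})_{i,j}$ is singular. But the $u_j$ are $2\rho$-separated, so $j\mapsto v_{\alpha_i}(u_j)$ is injective for each $i$. The entries of the matrix are thus algebraically independent, which is a contradiction.

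By \eqref{eq:count} and Proposition~\ref{prop:rokhlin}(ii), we obtain $\ocap(g^{-1}(1/2))<\epsilon$. Put $V=\{x\in Y\mid g(x)>1/2\}$. Then $K\subset V$, and $\overline V\subset\{f\geq1/4\}\subset\Int Y$. So $V$ is open in $X$, and $\partial V\subset g^{-1}(1/2)$.
\end{proof}

Next we take $t=1/2$ in Lemma~\ref{lem:voronoi} to obtain a form of dynamical comparison. Points of a sparse set are sent roughly halfway to the centre of their cell, so that points from different cells cannot collide. Within one cell, targets are allocated by a continuous running count.

\begin{prop}\label{prop:comparison}
For every nonempty open $O\subset X$ there is $\delta>0$ with the following property. If $C\subset X$ is compact and $\ocap(C)<\delta$, then there is an open set $W\subset G_X$ such that $C\subset s(W)$, $r(W)\subset O$, and $r$ is injective on $W$.
\end{prop}
\begin{proof}
By minimality, there is $a>0$ such that $\omega+(0,a)^d$ meets $O$ for every $\omega\in\Omega$. Choose $\theta>0$ with $\theta\sqrt d\leq\rho/2$ and $2a\in\theta\Z$. Let $c_0$ be the largest number of points of $\theta\Z^d$ in a ball of radius $\rho$, and put $\delta=(2c_0(2a)^d)^{-1}$.

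Given $C$, use Lemma~\ref{lem:ocap} to find a compact neighbourhood $C'$ with $\ocap(C')<\delta$. Choose $m\in\N$ so large that $\ell=2am$ satisfies $N_{C'}(\ell+2\rho)\leq\delta\ell^d$. Let $\beta:\Omega\to[0,1]$ be continuous, equal to $1$ on $C+\overline{B_{\rho/2}}$, and zero outside $\Int C'+B_\rho$. For each $k\in\ell\Z^d$, list the points of $\theta\Z^d\cap(k+[0,\ell)^d)$ as $w_{k,1},\dots,w_{k,J}$, and put
\[b_{k,j}(z)=2\sum_{i=1}^j\beta(z+w_{k,i}),\qquad z\in X,\quad 0\leq j\leq J.\]
These functions are continuous and nondecreasing in $j$, and
\[0\leq b_{k,j}\leq2c_0N_{C'}(\ell+2\rho)\leq m^d.\]
Subdivide $k/2+Q_{\ell/2}$ into $m^d$ cubes of side $a$, with interiors $P_{k,1},\dots,P_{k,m^d}$. The sets $P_{k,n}$ are pairwise disjoint as $k$ and $n$ vary.

Apply Lemma~\ref{lem:voronoi} with $t=1/2$ and $R=\ell\sqrt d$. Let $W$ consist of all arrows $(z+w',z+w)$, where $z\in X$ and $w,w'\in\Lambda(z)$, such that $z+w'\in O$, $(z,w')\in E^\sharp$, and
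\begin{equation}\label{eq:allocation}
|w-w_{k,j}|<\rho,\qquad b_{k,j-1}(z)<n<b_{k,j}(z),\qquad w'\in P_{k,n}
\end{equation}
for some $k$, $j$ and $n$. These are open conditions on the pair of arrows $(z+w',z)$ and $(z,z+w)$. Multiplication in an \'etale groupoid is an open map, so $W$ is open. Clearly $r(W)\subset O$.

The range $z+w'$ determines $z$ and $w'$, because $q$ is injective on $E^\sharp$. Reading \eqref{eq:allocation} from right to left, it then determines $(k,n)$, next $j$, and finally $w$, since $\Lambda(z)$ is $2\rho$-separated. So $r$ is injective on $W$.

Now let $x\in C$, and write $x=z+w$ with $(z,w)\in E$. Choose $k$ and $j$ with $w\in w_{k,j}+[0,\theta)^d\subset k+Q_\ell$. Then $|w-w_{k,j}|\leq\rho/2$, so $\beta(z+w_{k,j})=1$. The interval $(b_{k,j-1}(z),b_{k,j}(z))$ has length $2$, and hence contains some $n\in\{1,\dots,m^d\}$. Choose $w'\in P_{k,n}$ with $z+w'\in O$. Both $w'$ and $w/2$ lie in $k/2+Q_{\ell/2}$, so $(z,w')\in E^\sharp$. Therefore $x\in s(W)$.
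\end{proof}

\section{Twisted groupoid algebras and Cuntz subequivalence}\label{sec:algebras}

We continue with a transversal $X$ of a free minimal flow, and write $G=G_X$. Let $\sigma$ be a normalised continuous circle-valued $2$-cocycle on $G$. The space $C_c(G)$ is a $*$-algebra with operations
\[(ab)(\gamma)=\sum_{\alpha\beta=\gamma}a(\alpha)b(\beta)\sigma(\alpha,\beta)\quad\text{and}\quad a^*(\gamma)=\overline{a(\gamma^{-1})\sigma(\gamma,\gamma^{-1})}.\]
For $z\in X$, it is represented on $\ell^2(\Lambda(z))$ by
\[\langle\pi_z(a)\delta_v,\delta_{w}\rangle=a(z+w,z+v)\,\sigma\big((z+w,z+v),(z+v,z)\big).\]
Its completion in the norm $\sup_z\|\pi_z(\cdot)\|$ is denoted by $A=C^*(G,\sigma)$. The subalgebra $C_c(X)$ contains an approximate unit for $A$, and restriction to $X$ extends to a faithful conditional expectation $\mathbb E:A\to C_0(X)$. Since $G$ is minimal, principal and amenable, the separable algebra $A$ is simple \cite{Ren}, nuclear \cite{Tak}, and satisfies the UCT \cite{BL}.

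We write $\precsim$ for Cuntz subequivalence in $A$. We will use the standard fact that $(a-\epsilon)_+\precsim b$ whenever $a,b\geq0$ and $\|a-b\|<\epsilon$. The first half of the next proof is a familiar cutting argument (c.f. \cite[Section~4]{IWZ}).

\begin{lemma}\label{lem:cuntz}
For every nonzero $a\in A_+$ there is $\delta>0$ such that $f\precsim a$ for all $f\in C_c(X)_+$ with $\ocap(\supp f)<\delta$.
\end{lemma}
\begin{proof}
After rescaling, $\mathbb E(a)(x_0)=1$ for some $x_0\in X$. Choose a positive $a_0\in C_c(G)$ with $\|a-a_0\|<1/4$. The set $\supp(a_0)\setminus X$ is compact and contains no arrow from $x_0$ to $x_0$. So there is $h\in C_c(X)$ with $0\leq h\leq1$, $h(x_0)=1$ and $ha_0h=h^2\mathbb E(a_0)$. Then $g=(ha_0h-1/4)_+$ is a nonzero element of $C_c(X)$, and $g\precsim hah\precsim a$.

Take $\delta$ from Proposition~\ref{prop:comparison} for $O=\{g>0\}$. Given $f$, let $W$ be the set provided for $C=\supp f$. As $s$ is open and $C$ is compact, there is $\xi\in C_c(W)$ such that each point of $C$ is the source of an arrow on which $\xi$ is nonzero. Since $r$ is injective on $W$, the element $\xi^*g\xi$ lies in $C_c(X)$, and
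\[(\xi^*g\xi)(x)=\sum_{s(\gamma)=x}|\xi(\gamma)|^2g(r(\gamma)).\]
This function is strictly positive on $C$, so $f\precsim\xi^*g\xi\precsim g\precsim a$.
\end{proof}

A \emph{tower} consists of an open set $V\subset X$, a finite set $J$, and continuous maps $u_j:V\to\R^d$ for $j\in J$, such that $u_j(z)\in\Lambda(z)$ and $(j,z)\mapsto z+u_j(z)$ is injective. Its \emph{levels} are the open sets $\{z+u_j(z)\mid z\in V\}$. The arrows $(z+u_i(z),z+u_j(z))$ form an open subgroupoid $H$ of $G$. For $a\in C_c(G)$, define a continuous function from $V$ to the $J\times J$ matrices $M_J$ by
\begin{equation}\label{eq:matrix}
a^V(z)_{ij}=\langle\pi_z(a)\delta_{u_j(z)},\delta_{u_i(z)}\rangle.
\end{equation}
If $a\in C_c(H)$, then $\pi_z(a)$ leaves the span of the vectors $\delta_{u_j(z)}$ invariant. So $a\mapsto a^V$ restricts to a $*$-isomorphism $C_c(H)\to C_c(V,M_J)$. Its inverse
\[\iota:C_c(V,M_J)\to A\]
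is a contractive $*$-homomorphism, which sends a diagonal matrix function $m$ to the function $z+u_j(z)\mapsto m(z)_{jj}$ in $C_c(X)$.

\begin{lemma}\label{lem:commutator}
Let $a\in C_c(G)$ be self-adjoint. Let $J'\subset J$, and suppose that every arrow of $\supp a$ whose source is in a level indexed by $J'$ belongs to $H$. Then $[a,\iota(m)]=\iota([a^V,m])$ for all $m\in C_c(V,M_{J'})$.
\end{lemma}
\begin{proof}
The hypothesis gives $a\iota(m)\in C_c(H)$, and \eqref{eq:matrix} gives $(a\iota(m))^V=a^Vm$. Hence $a\iota(m)=\iota(a^Vm)$. Applying this to $m^*$ and taking adjoints, we also get $\iota(m)a=\iota(ma^V)$.
\end{proof}

\section{Tilings without FLC and their $C^*$-algebras}\label{sec:tilings}

Let $\II$ be either the group of translations of $\R^d$ or the group of all isometries. A \emph{prototile} $p$ is a labelled nonempty compact subset of $\R^d$ which is the closure of its interior. It comes with an interior point, its \emph{puncture}, and a finite, possibly trivial, group $K_p\subset\II$ of symmetries preserving both the set and the puncture. It is \emph{polyhedral} if it is a finite union of $d$-dimensional convex polytopes.

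Fix a finite set of prototiles. A \emph{tile} is a point of the manifold
\[\TT=\bigsqcup_p\II/K_p,\]
and $gK_p$ is regarded as the labelled, punctured set $g(p)$. A \emph{tiling} of a closed set $Y\subset\R^d$ is a set of tiles with pairwise disjoint interiors and union $Y$. The two cases of Theorem~\ref{A} are as follows:
\begin{enumerate}[label=(\alph*)]
\item $\II$ is the translation group;
\item $\II$ is the isometry group and all prototiles are polyhedral.
\end{enumerate}

Choose $0<\rho\leq1$ and $\Delta>0$ so that every tile contains the ball of radius $\rho$ about its puncture and has diameter less than $\Delta$. The punctures of a tiling are then $2\rho$-separated. Tilings are closed subsets of $\TT$, and we give them the Fell topology. Thus $T_n\to T$ if each tile of $T$ is a limit of tiles $t_n\in T_n$, and every accumulation point of such a sequence belongs to $T$. The tilings of $\R^d$ form a compact metrisable space on which $\R^d$ acts continuously by translation; see \cite{RW,FS}.

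\begin{definition}
The \emph{hull} $\Omega$ of a tiling $T$ of $\R^d$ is the closure of $T+\R^d$. We call $T$ \emph{aperiodic} if the flow $\Omega$ is free, and \emph{repetitive} if it is minimal.
\end{definition}

For an FLC tiling, this is the usual hull with its usual topology. If translates of each patch of $T$ occur relatively densely in $T$, as is required in \cite{IWZ}, then $T$ is a uniformly recurrent point, so its hull is minimal.

Let $\Opunc\subset\Omega$ be the closed set of tilings with a puncture at the origin. The tilings with a puncture in $B_\rho$ form an open set, on which this puncture is unique and varies continuously. So $\Opunc$ is a compact transversal of any aperiodic hull. The tiling groupoid is $\Rpunc=G_{\Opunc}$, and Kellendonk's algebra is the unital $C^*$-algebra $\Apunc=C^*(\Rpunc)$. A constant magnetic field, given by an antisymmetric bilinear form $\Theta$ on $\R^d$, corresponds to the cocycle
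\[\sigma\big((T+v+w,T+v),(T+v,T)\big)=e^{i\Theta(w,v)}.\]

\section{Mean dimension of tiling spaces}\label{sec:mdim}

We show that a large patch is determined, up to finitely many choices, by the tiles near its boundary. The number of its degrees of freedom is then controlled by surface area rather than volume. For related rigidity results in the plane, see Kenyon \cite{Ken}.

By a \emph{flag} we mean a chain $A_0\subset\dots\subset A_d$ of affine subspaces with $\dim A_i=i$. It is a \emph{flag of} a convex polytope if each $A_i$ is spanned by a face.

\begin{lemma}\label{lem:flag}
Let $Y\subset\R^d$ be a nonempty finite union of $d$-dimensional convex polytopes. There is a flag such that, however $Y$ is written as such a union, it is a flag of one of the polytopes.
\end{lemma}
\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. Let $y_0$ be a vertex of the convex hull of $Y$. Choose an affine function $\lambda$ which vanishes at $y_0$ and is positive on $Y\setminus\{y_0\}$, and put
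\[Y'=\{y\in\lambda^{-1}(1)\mid y_0+\epsilon(y-y_0)\in Y\text{ for all small }\epsilon>0\}.\]
In any decomposition of $Y$, the polytopes containing $y_0$ have it as a vertex, and $Y'$ is the union of their vertex figures in $\lambda^{-1}(1)$. These are $(d-1)$-dimensional convex polytopes. Let $A'_0\subset\dots\subset A'_{d-1}$ be the flag provided for $Y'$. The faces of a vertex figure correspond to the faces of the original polytope through $y_0$. So we may take $A_0=\{y_0\}$, and let $A_{i+1}$ be the affine span of $y_0$ and $A'_i$.
\end{proof}

\begin{lemma}\label{lem:finite}
In cases \textnormal{(a)} and \textnormal{(b)}, a compact set $Y\subset\R^d$ has only finitely many tilings with a given number $n$ of tiles.
\end{lemma}
\begin{proof}
Suppose that $n\geq1$ and that such a tiling exists. We first find a finite set of tiles which meets every tiling of $Y$.

In case (a), let $y_0$ be the lexicographically least point of $Y$. In a tiling of $Y$, any tile containing $y_0$ has $y_0$ as its own least point. Each prototile has exactly one translate with this property.

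In case (b), write each prototile as a finite union of $d$-dimensional convex polytopes. By Lemma~\ref{lem:flag}, every tiling of $Y$ contains a tile $gK_p$ such that $g$ maps one of the finitely many flags of these polytopes to a flag which depends only on $Y$. Exactly $2^d$ isometries map one given flag to another, so there are finitely many such tiles.

Removing a tile $t$ from a tiling of $Y$ leaves a tiling of $\overline{Y\setminus t}$, because tiles are the closures of their interiors. The lemma follows by induction on $n$.
\end{proof}

We need two facts about the dimension of separable metrisable spaces \cite[Theorems~1.5.3 and 1.12.4]{Eng}. A countable union of closed subsets of dimension at most $m$ has dimension at most $m$. A compact space which admits a continuous finite-to-one map to a space of dimension $m$ has dimension at most $m$.

\begin{thm}\label{thm:mdim}
In cases \textnormal{(a)} and \textnormal{(b)}, the hull $\Omega$ of any tiling of $\R^d$ satisfies $D(\eta,\ell)=O(\ell^{d-1})$ as $\ell\to\infty$, for each $\eta>0$. In particular, $\mdim(\Omega,\R^d)=0$.
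\end{thm}
\begin{proof}
By compactness, there is $b>\Delta$ such that two tilings in $\Omega$ are within $\eta/2$ of each other whenever they have the same tiles punctured in $(-b,b)^d$. Let $\ell\geq1$, put $Q'=(-\ell-b,b)^d$, and let $\UU\subset\TT$ be the open set of tiles punctured in $Q'$. The map $\Psi(T)=T\cap\UU$ is continuous for the Fell topology on the closed subsets of $\UU$. Its image $Z$ is a compact metrisable space whose points are finite sets of tiles.

The fibres of $\Psi$ have $\dist_\ell$-diameter at most $\eta/2$. So $Z$ has a finite open cover whose members have preimages of $\dist_\ell$-diameter less than $\eta$. Refining this cover gives
\[D(\eta,\ell)\leq\dim Z.\]

Fix a countable base of relatively compact open subsets of $\UU$, on each of which the puncture varies by at most $1$. Given pairwise disjoint closures $K_1,\dots,K_n$ of basic sets, consider the compact space
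\[Z'=\{(t_1,\dots,t_n)\in K_1\times\dots\times K_n\mid\{t_1,\dots,t_n\}\in Z\}.\]
Each $Z'$ embeds in $Z$, and countably many such spaces cover $Z$. It is therefore enough to bound the dimension of each nonempty $Z'$.

Call an index $i$ \emph{outer} if some tile in $K_i$ is punctured within $3\Delta$ of $\partial Q'$, and \emph{inner} otherwise. In any point of $Z'$, the outer tiles have $2\rho$-separated punctures within $3\Delta+1$ of $\partial Q'$. So the number $m$ of outer indices is at most $c\ell^{d-1}$, where $c$ depends only on $d$, $\rho$, $\Delta$ and $b$.

Let $Q''$ be the set of points of $Q'$ at distance more than $\Delta$ from $\partial Q'$. Every inner tile is contained in $Q''$, and every tile which meets $Q''$ is punctured in $Q'$. Hence, for $(t_1,\dots,t_n)\in Z'$,
\[\bigcup_{i\text{ inner}}t_i=\overline{Q''\setminus\bigcup_{i\text{ outer}}t_i}.\]
By Lemma~\ref{lem:finite}, the projection $Z'\to\TT^m$ onto the outer coordinates is finite-to-one. We conclude that $\dim Z'\leq c\ell^{d-1}\dim\TT$.
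\end{proof}

The hull itself may nevertheless have infinite dimension.

\begin{example}\label{ex:rows}
Let $Y_0\subset\{0,1\}^\Z$ be a Sturmian subshift. Let $Y_1\subset[0,1/4]^\Z$ be a minimal subshift of positive mean dimension \cite{LW}, so that $Y_1$ is infinite dimensional and has no periodic points. For $(x,y)\in Y_0\times Y_1$, let $T(x,y)$ be the tiling by the unit squares $(i+y_j,j)+[0,1]^2$, labelled by $x_i$, where $i,j\in\Z$. The translates of these tilings form a factor $\Omega$ of the suspension of the minimal $\Z^2$-system $Y_0\times Y_1$. So $\Omega$ is minimal, and is the hull of each of its points.

Suppose that $(a,b)$ is a period of $T(x,y)$. Then $b\in\Z$, and $y_{j+b}-y_j=a-k$ for all $j$, where $k$ is the integer nearest to $a$. Since $y$ is bounded, $a=k$. Since neither $y$ nor $x$ is periodic, it follows that $b=0$ and then $a=0$. Thus $T(x,y)$ is aperiodic and repetitive, and falls under case (a). For fixed $x$, the map $y\mapsto T(x,y)$ embeds $Y_1$ in $\Omega$, so $\dim\Omega=\infty$.
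\end{example}

\section{$\ZZ$-stability in mean dimension zero}\label{sec:Z}

We use the criterion of Hirshberg and Orovitz \cite{HO}, in the form given by Castillejos, Li and Szab\'o for algebras which need not be unital.

\begin{thm}[{\cite[Definition~2.1 and the main theorem]{CLS}}]\label{thm:criterion}
Let $A\neq\C$ be a simple separable nuclear $C^*$-algebra. Suppose that, for every finite $F\subset A$, $\epsilon>0$, $n\in\N$ and nonzero $a,b\in A_+$, there is a completely positive contractive (c.p.c.) order zero map $\phi:M_n\to A$ such that
\begin{enumerate}[label=(\roman*)]
\item $(b(1-\phi(1))b-\epsilon)_+\precsim a$; and
\item $\|[f,\phi(y)]\|<\epsilon$ for all $f\in F$ and all contractions $y\in M_n$.
\end{enumerate}
Then $A$ is $\ZZ$-stable.
\end{thm}

We outline the construction of $\phi$ before giving the details. Over a single Rokhlin cube, the elements of $F$ are band matrices. We cut the cube into many small cubes and, by the pigeonhole principle, arrange most of these into $n$-tuples over which the matrices nearly agree. The algebra $M_n$ acts by permuting the members of each tuple, with a cut-off near their walls. This idea is taken from \cite{CJKMSTD,Kerr,IWZ}. Here we sort the matrices themselves, rather than patches, which takes care of both the cocycle and the failure of FLC. The resulting map also works for all nearby Rokhlin cubes. Proposition~\ref{prop:sbp} lets us assemble finitely many such maps while losing only a set of small capacity, and Lemma~\ref{lem:cuntz} deals with that set.

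\begin{lemma}\label{lem:matrix}
Let $\rho,R,\epsilon,\delta>0$ and $n,N\in\N$. There are arbitrarily large $\ell$ with the following property. Let $J\subset(0,\ell)^d$ be $2\rho$-separated, and let $h_1,\dots,h_N\in M_J$ be contractions whose $(v,w)$-entries vanish for $|v-w|>R$. Then there is a c.p.c.\ order zero map $\Phi:M_n\to M_J$ such that
\begin{enumerate}[label=(\roman*)]
\item $\|[h_i,\Phi(y)]\|\leq\epsilon\|y\|$ for all $i$ and all $y\in M_n$;
\item $\Phi$ takes values in $M_{J'}$, where $J'=J\cap[R+2,\ell-R-2]^d$; and
\item $\Phi(1)$ is diagonal, and at most $\delta\ell^d$ of its diagonal entries differ from $1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $\nu\in\N$ with $\pk(R)/\nu\leq\epsilon/3$. Given $\lambda>0$, let $\Pi$ be the set of points of $\R^d$ with a coordinate in $\lambda\Z$, and put
\[\kappa(v)=\min\Big\{1,\ \frac1\nu\Big\lfloor\frac{\dist(v,\Pi)}{R+2}\Big\rfloor\Big\}.\]
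This function takes finitely many values, vanishes at distance less than $R+2$ from $\Pi$, and satisfies $|\kappa(v)-\kappa(w)|\leq1/\nu$ when $|v-w|\leq R$. By a \emph{small cube} we mean a translate of $[0,\lambda)^d$ by an element of $\lambda\Z^d$. A $2\rho$-separated subset of a small cube has $O(\lambda^{d-1})$ points at which $\kappa<1$. Fix $\lambda$ so that this number is at most $\delta\lambda^d/2$, and put $c=\pk(\lambda\sqrt d)$.

Let $\ell$ be a multiple of $\lambda$. For each small cube $P\subset[0,\ell)^d$, enumerate the set $J\cap P$, which has at most $c$ elements. The compressions of $h_i$, and of multiplication by $\kappa$, to $\ell^2(J\cap P)$ then become matrices $h_{i,P}$ and $\kappa_P$. For each $j\leq c$, partition the unit ball of $M_j$ into finitely many pieces of diameter at most $\epsilon/3$. Say that $P$ and $P'$ have the same \emph{type} if $\#(J\cap P)=\#(J\cap P')$, $\kappa_P=\kappa_{P'}$, and $h_{i,P}$ and $h_{i,P'}$ lie in the same piece for each $i$. The number of types has a bound $\tau$ which is independent of $\ell$, $J$ and the $h_i$. Take $\ell$ so large that $n\tau c\leq\delta\ell^d/2$.

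Arrange the small cubes into disjoint $n$-tuples $(P_1,\dots,P_n)$ of cubes of the same type, leaving over at most $n\tau$ cubes. For each tuple, the enumerations identify $\ell^2(J\cap(P_1\cup\dots\cup P_n))$ with $\C^n\otimes\ell^2(J\cap P_1)$. Let $\Phi(y)$ act on this subspace as $y\otimes\kappa_{P_1}$, and let it vanish over the leftover cubes. This is a c.p.c.\ order zero map. The diagonal matrix $\Phi(1)$ agrees with $\kappa$ away from the leftover cubes, which gives (ii) and (iii).

Suppose that an entry of $h_i$ joins points of different small cubes and is nonzero. Then both points are within $R$ of $\Pi$, so $\kappa$ vanishes at both. Hence $[h_i,\Phi(y)]=[\bigoplus_Ph_{i,P},\Phi(y)]$. Over one tuple, $\bigoplus_Ph_{i,P}$ is within $\epsilon/3$ of $1\otimes h_{i,P_1}$, so there the commutator has norm at most
\[\big(2\epsilon/3+\|[h_{i,P_1},\kappa_{P_1}]\|\big)\|y\|.\]
Each row and column of $[h_{i,P_1},\kappa_{P_1}]$ has at most $\pk(R)$ nonzero entries, each of modulus at most $1/\nu$. By the Schur test its norm is at most $\epsilon/3$, which proves (i).
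\end{proof}

\begin{thm}\label{thm:Z}
Let $\Omega$ be a free minimal flow with $\mdim(\Omega,\R^d)=0$. Then $C^*(G_X,\sigma)$ is $\ZZ$-stable for every transversal $X$ and every continuous $2$-cocycle $\sigma$ on $G_X$. Consequently, $C(\Omega)\rtimes\R^d$ is $\ZZ$-stable.
\end{thm}
\begin{proof}
The last assertion follows from the first by Lemma~\ref{lem:transversal} and stable isomorphism. The algebra $A=C^*(G_X,\sigma)$ is simple, separable and nuclear, and it is not $\C$ because $X$ is infinite. Let $F$, $\epsilon$, $n$, $a$ and $b$ be as in Theorem~\ref{thm:criterion}. By density and linearity, we may assume that $F$ consists of self-adjoint contractions in $C_c(G_X)$. Choose $e\in C_c(X)$ with $0\leq e\leq1$ and $2\|b\|\|b-eb\|<\epsilon$. For every c.p.c.\ map $\phi:M_n\to A$, we then have
\begin{equation}\label{eq:reduce}
(b(1-\phi(1))b-\epsilon)_+\precsim be(1-\phi(1))eb\precsim e(1-\phi(1))e.
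\end{equation}

Choose a compact set $Y\subset X$ containing $\supp e$, and $R>0$, such that every arrow $(x+v,x)$ in the support of an element of $F$ has $x,x+v\in Y$ and $|v|\leq R$. Let $\delta$ be given by Lemma~\ref{lem:cuntz} for $a$. Choose $\ell$ for which Lemma~\ref{lem:matrix} holds with $N=\#F$ and tolerances $\epsilon/2$ and $\delta/3$, and for which Proposition~\ref{prop:rokhlin} holds with tolerance $\delta/3$. Let $(S_i,k_i)$ be the pairs so obtained, and let $C_1$ be the remainder.

\emph{Step 1: local solutions.} Fix $i$ and $z_0\in S_i$, and put $J=\Lambda(z_0)\cap(k_i+(0,\ell)^d)$. After translating by $k_i$, apply Lemma~\ref{lem:matrix} to the compressions of the operators $\pi_{z_0}(f)$ to $\ell^2(J)$, for $f\in F$. We obtain $\Phi:M_n\to M_{J'}$, where $J'=J\cap(k_i+[R+2,\ell-R-2]^d)$.

Since $G_X$ is \'etale, there are an open set $U\ni z_0$ and continuous maps $u_v:U\to\R^d$, for $v\in J$, with $u_v(z)\in\Lambda(z)$ and $u_v(z_0)=v$. Define $f^U$ by formula \eqref{eq:matrix}. After shrinking $U$, the following hold for all $z\in U$:
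\begin{enumerate}[label=(\arabic*)]
\item $|u_v(z)-v|<\rho$ and $u_v(z)\in k_i+(0,\ell)^d$ for all $v\in J$;
\item $\|f^U(z)-f^U(z_0)\|\leq\epsilon/5$ for all $f\in F$;
\item if $w\in k_i+[1,\ell-1]^d$ and $z+w\in Y$, then $w=u_v(z)$ for some $v\in J$.
\end{enumerate}
Only (3) needs comment. If it could not be arranged, there would be counterexamples $(z_j,w_j)$ converging to some $(z_0,w)$. Since $Y$ is compact, $w\in J$. Then $w_j$ and $u_w(z_j)$ are points of $\Lambda(z_j)$ which both tend to $w$, so they are eventually equal, a contradiction.

\emph{Step 2: disjoint towers.} By compactness, each $S_i$ is covered by finitely many compact sets $K_{ij}\subset U_{ij}$, where each $U_{ij}$ is an open set as in Step~1, with associated map $\Phi_{ij}$. By Proposition~\ref{prop:sbp} and Lemma~\ref{lem:ocap}(i), there are open sets $O_{ij}$ with $K_{ij}\subset O_{ij}\subset U_{ij}$ such that
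\[C_2=X\cap\bigcup_{i,j}(\partial O_{ij}+k_i+Q_\ell)\]
has orbit capacity less than $\delta/3$. Put
\[V_{ij}=(O_{ij}\cap\Int S_i)\setminus\bigcup_{j'<j}\overline{O_{ij'}}.\]
For fixed $i$, these are disjoint open sets which cover $\Int S_i\setminus\bigcup_j\partial O_{ij}$. By (1) and Proposition~\ref{prop:rokhlin}(i), the maps $u_v$ belonging to $U_{ij}$ define a tower over $V_{ij}$, and the levels of all these towers are pairwise disjoint. The associated homomorphisms $\iota_{ij}$ therefore have orthogonal ranges.

\emph{Step 3: the uncovered set is small.} Call a level \emph{full} if the corresponding diagonal entry of $\Phi_{ij}(1)$ is $1$. Let $X_1$ be the union of the full levels, and $C_3$ the union of the other levels. By Lemma~\ref{lem:matrix}(iii) and \eqref{eq:count}, we have $\ocap(C_3)\leq\delta/3$.

A point of $Y\setminus(C_1\cup C_2)$ has the form $z+w$, with $z\in V_{ij}$ and $w\in k_i+[1,\ell-1]^d$. By (3), it lies in a level. Thus the compact set $Y\setminus X_1$ is contained in $C_1\cup C_2\cup C_3$, and has orbit capacity less than $\delta$. By Lemma~\ref{lem:ocap}(ii), it has a compact neighbourhood $C$ with $\ocap(C)<\delta$.

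\emph{Step 4: the order zero map.} The compact set $Y\setminus\Int C$ is covered by the full levels. As these are disjoint and open, it meets each of them in a compact set. So we can choose $\chi_{ij}\in C_c(V_{ij})$, with $0\leq\chi_{ij}\leq1$, such that $\chi_{ij}(z)=1$ whenever some $z+u_v(z)$ lies in $Y\setminus\Int C$. Define
\[\phi(y)=\sum_{i,j}\iota_{ij}\big(\chi_{ij}\Phi_{ij}(y)\big),\qquad y\in M_n.\]
This is an orthogonal sum of c.p.c.\ order zero maps, so it is c.p.c.\ and of order zero. The element $\phi(1)$ is a function in $C_c(X)$ which equals $1$ on $Y\setminus\Int C$. Hence $e(1-\phi(1))e$ is a positive function supported in $C$. Lemma~\ref{lem:cuntz} and \eqref{eq:reduce} now give condition (i) of Theorem~\ref{thm:criterion}.

Finally, let $f\in F$, and consider the tower over $V_{ij}$. Suppose that an arrow of $\supp f$ has source $z+u_v(z)$, with $v\in J'$. By (1), its range is a point $z+w\in Y$ with $|w-v|\leq R+1$. So $w\in k_i+[1,\ell-1]^d$, and by (3) the arrow belongs to the groupoid of this tower. Lemma~\ref{lem:commutator} yields
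\[[f,\phi(y)]=\sum_{i,j}\iota_{ij}\big(\chi_{ij}[f^{V_{ij}},\Phi_{ij}(y)]\big).\]
The summands are orthogonal. If $\|y\|\leq1$, then by (2) and Lemma~\ref{lem:matrix}(i) each has norm at most $\epsilon/2+2\epsilon/5<\epsilon$. This is condition (ii).
\end{proof}

\begin{cor}\label{cor:main}
Let $T$ be an aperiodic and repetitive tiling of $\R^d$ satisfying \textnormal{(a)} or \textnormal{(b)}, and let $\sigma$ be a continuous $2$-cocycle on $\Rpunc$. Then $C^*(\Rpunc,\sigma)$ is $\ZZ$-stable and classifiable, and has nuclear dimension at most one.
\end{cor}
\begin{proof}
The algebra is $\ZZ$-stable by Theorems~\ref{thm:mdim} and \ref{thm:Z}. It is unital because $\Opunc$ is compact, and the other requirements for classifiability were recorded in Section~\ref{sec:algebras}. The bound on the nuclear dimension follows from \cite{CETWW}.
\end{proof}

\section{Non-classifiable tiling algebras}\label{sec:converse}

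We deduce the converse of Theorem~\ref{thm:Z} from the corresponding statement for $\Z^d$-actions. The substantial input consists of the following two recent results.

\begin{thm}[Elliott--Niu \cite{EN26}]\label{thm:EN}
For a free minimal action of $\Z^d$ on a compact metrisable space $Y$, the radius of comparison of $C(Y)\rtimes\Z^d$ equals $\frac12\mdim(Y,\Z^d)$.
\end{thm}

If such a crossed product is $\ZZ$-stable, then it has strict comparison \cite{Ror}, so its radius of comparison is zero. Thus $\ZZ$-stability forces $\mdim(Y,\Z^d)=0$, and this is the only consequence that we use.

\begin{thm}[{Gardella \cite{Gar}; see also \cite{OAI2}}]\label{thm:Gar}
The crossed product of a unital, simple, separable, nuclear, $\ZZ$-stable $C^*$-algebra by any action of a countable discrete amenable group is $\ZZ$-stable.
\end{thm}

We also need a classical observation about lattices.

\begin{lemma}\label{lem:minimal}
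For every minimal flow $\Omega$, there is $\lambda>0$ such that $\lambda\Z^d$ acts minimally on $\Omega$.
\end{lemma}
\begin{proof}
Call $\xi\in\R^d$ an eigenvalue if there is a continuous unimodular function $f$ on $\Omega$ with $f(\omega+v)=e^{2\pi i\xi\cdot v}f(\omega)$. Functions with different eigenvalues are orthogonal with respect to any invariant probability measure, so there are countably many eigenvalues. Choose $\lambda$ such that $\lambda^{-1}\Z^d$ contains no nonzero eigenvalue.

Let $Y\subset\Omega$ be a minimal set for $\lambda\Z^d$, and let $H\supset\lambda\Z^d$ be its stabiliser, a closed subgroup of $\R^d$. The translates of $Y$ are pairwise equal or disjoint. Their union $Y+Q_\lambda$ is closed and invariant, so it is $\Omega$. The map $\Omega\to\R^d/H$ which sends $Y+v$ to $v+H$ is equivariant, and it is continuous because its graph is compact. A nontrivial character of $\R^d/H$ would give a nonzero eigenvalue in $\lambda^{-1}\Z^d$. Hence $H=\R^d$ and $Y=\Omega$.
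\end{proof}

\begin{thm}\label{thm:converse}
Let $X$ be a compact transversal of a free minimal flow $\Omega$. The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\mdim(\Omega,\R^d)=0$;
\item $C(\Omega)\rtimes\R^d$ is $\ZZ$-stable;
\item $C^*(G_X)$ is classifiable.
\end{enumerate}
\end{thm}
\begin{proof}
Theorem~\ref{thm:Z} shows that (i) implies (ii). Conditions (ii) and (iii) are equivalent by stable isomorphism and the facts recalled in Section~\ref{sec:algebras}.

Assume (iii). Take $\Gamma=\lambda\Z^d$ as in Lemma~\ref{lem:minimal}, and put $K=\R^d/\Gamma$. The continuous homomorphism $c:G_X\to K$ given by $c(x+v,x)=v+\Gamma$ induces an action $\alpha$ of $\widehat K\cong\Z^d$ on $C^*(G_X)$, by
\[\alpha_\chi(a)(\gamma)=\chi(c(\gamma))a(\gamma).\]
By Theorem~\ref{thm:Gar}, the algebra $C^*(G_X)\rtimes_\alpha\widehat K$ is $\ZZ$-stable. By \cite[II.5.7]{Ren}, it is the $C^*$-algebra of the skew product of $G_X$ by $c$.

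This skew product is the groupoid of the transversal $X\times K$ for the diagonal flow on $\Omega\times K$. The set $\Omega\times\{0\}$ is another transversal of this flow, and its groupoid is the transformation groupoid of $\Gamma\curvearrowright\Omega$. Both transversals meet every orbit. Therefore $C(\Omega)\rtimes\Gamma$ is stably isomorphic to $C^*(G_X)\rtimes_\alpha\widehat K$, and so it is $\ZZ$-stable. As $\Gamma$ acts freely and minimally, Theorem~\ref{thm:EN} gives $\mdim(\Omega,\Gamma)=0$. Now (i) follows from \eqref{eq:lattice}.
\end{proof}

We close by showing that Theorem~\ref{A} fails if rotations and curved tiles are allowed together. The example gives a geometric form to the kind of subshift first used by Giol and Kerr \cite{GK}.

\begin{example}\label{ex:discs}
Remove from a unit square the concentric open disc of radius $1/4$, and cut what remains along its horizontal axis into two congruent arches. Our prototiles are the arch and the half-disc of radius $1/4$, each with $K_p$ trivial. For $y\in[0,1]^{\Z^2}$, define a tiling $T(y)$ by filling the square at $k\in\Z^2$ with an upper arch, a lower arch obtained from it by a half-turn, and two half-discs which have been rotated together through the angle $y_k$.

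By \cite{Dou}, there is a minimal subshift $Y\subset[0,1]^{\Z^2}$ of positive mean dimension. The action on $Y$ is free. Indeed, a nonzero period of one point would be a period of every point, so each $\ell\times\ell$ block would be determined by $O(\ell)$ coordinates, and the mean dimension would vanish.

The arches determine the grid, so for $y\in Y$ the hull of $T(y)$ is the suspension of $Y$. Thus $T(y)$ is aperiodic and repetitive, and its algebra $\Apunc$ is stably isomorphic to $C(Y)\rtimes\Z^2$. By Theorem~\ref{thm:EN}, it is not $\ZZ$-stable.
\end{example}

\end{document}
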